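\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\da}{\delta}
\newcommand{\ea}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\sa}{\sigma}
\newcommand{\Oa}{\Omega}
\newcommand{\pl}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\iy}{\infty}
\newcommand{\dv}{{\rm div}}
\newcommand{\id}{{\rm id}}
\newcommand{\dH}{{\rm dist}_H}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
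\newcommand{\sM}{\mathsf{M}}

\begin{document}
\title[Darcy's law for physical vacuum boundaries]{Global Large Solutions and Darcy's Law for Physical Vacuum Free Boundaries of Compressible Inviscid Flows with Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global smooth solutions with large data for the physical vacuum free boundary problem of the compressible Euler equations with damping, in every dimension and for every $\ga>1$. The initial velocity is arbitrary, and the initial density need not be close to a Barenblatt profile. We assume that the friction coefficient $a$ is large and that the porous media flow issuing from this density stays classical. The latter holds for all smooth physical vacuum densities on an interval or a ball, and for a class of densities on every smooth strictly star-shaped domain. The vacuum boundary stays for all time within $O(1/a)$ of the boundary given by Darcy's law, and it converges at an algebraic rate to a shifted Barenblatt sphere. A parallel result holds for dilute gases with fixed friction.
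\end{abstract}
\maketitle

\section{Introduction}
This paper studies smooth solutions, far from any explicit solution, of the vacuum free boundary problem for the damped Euler equations in $\mathbb{R}^n$:
\begin{subequations}\label{euler}\begin{align}
&\pl_t\rho+\dv(\rho u)=0 && \text{in } \Oa(t),\\
&\pl_t(\rho u)+\dv(\rho u\otimes u)+\na\rho^\ga=-a\rho u && \text{in } \Oa(t),\label{mom}\\
&\rho>0 \ \text{ in } \Oa(t),\qquad \rho=0 && \text{on } \Gamma(t)=\pl\Oa(t),\\
&\mathcal{V}(\Gamma(t))=u\cdot\mathcal{N},\\
&(\rho,u)=(\rho_0,u_0) && \text{on } \Oa=\Oa(0).
\end{align}\end{subequations}
Here $n\ge1$, $\ga>1$, and $a>0$ is the friction coefficient. The gas has density $\rho$ and velocity $u$, and its boundary has outer normal $\mathcal{N}$ and normal velocity $\mathcal{V}$. Throughout, $\Oa$ is a bounded connected smooth domain and
\begin{equation}\label{data}
\sa:=\rho_0^{\ga-1},\ u_0\in C^\iy(\bar\Oa),\qquad \sa>0 \text{ in }\Oa,\qquad \sa=0,\ \na\sa\ne0 \text{ on }\pl\Oa.
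\end{equation}
The last requirement is the \emph{physical vacuum} condition. We write $M=\int_\Oa\rho_0\,dx$.

If \eqref{mom} is replaced by Darcy's law $\na\rho^\ga=-a\rho u$, then in the slow time $s=t/a$ the density solves the porous media equation
\begin{equation}\label{pme}
\varrho_s=\Delta\varrho^\ga,\quad\text{that is,}\quad h_s=(\ga-1)h\Delta h+|\na h|^2\quad\text{for}\quad h=\frac{\ga}{\ga-1}\varrho^{\ga-1}.
\end{equation}
We denote its free boundary by $\Gamma_D(s)$. The Barenblatt solution of mass $M$ is
\begin{equation}\label{bar}
h=\tfrac12\la^{2-m}\big(R_*^2-|x|^2/\la^2\big)_+,\qquad \la=(1+ms)^{1/m},\qquad m=n(\ga-1)+2,
\end{equation}
with $R_*=R_*(n,\ga,M)$. Its boundary is the sphere $\bar\Gamma(s)=\{|x|=R_*\la\}$.

Liu \cite{Liu} found explicit solutions of \eqref{euler} that approach \eqref{bar}. This raised the question whether general data produce global solutions which keep the physical vacuum and obey Darcy's law in the long run. For data close to \eqref{bar}, the answer was given by Luo and Zeng \cite{LZ} for $n=1$ and by Zeng \cite{Z1} under spherical symmetry. In these two settings Zeng \cite{Z2} then showed that $\Gamma(t)$ converges to a translate of the Barenblatt boundary, faster than any power of $1/\ln t$. Without symmetry, she obtained almost global solutions in \cite{Z3}, and recently global ones for $n=2,3$ in \cite{Z4}. In all these works the gas starts near the Barenblatt state in a high norm. It is therefore nearly a ball, with nearly parabolic $\rho^{\ga-1}$, from the outset.

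The main results of this paper remove this restriction when the friction is strong. Suppose that the solution of \eqref{pme} with datum $\rho_0$ stays classical up to its free boundary. We prove that for every $u_0$ and all $a\ge a_0$, problem \eqref{euler} has a global smooth solution, and that for any fixed $0<b<1/m$,
\begin{equation}\label{main}
\begin{split}
\dH\big(\Gamma(t),\,\Gamma_D(t/a)+\bar u/a\big)&\le Ca^{-1}(1+t/a)^{-b},\\
\dH\big(\Gamma(t),\,\bar\Gamma(t/a)+\vartheta_0\big)&\le C(1+t/a)^{-b}.
\end{split}
\end{equation}
Here $\dH$ is the Hausdorff distance, $a_0$ and $C$ depend on the data and $b$, and
\begin{equation}\label{shift}
\bar u=\frac1M\int_\Oa\rho_0u_0\,dx,\qquad \vartheta_0=\frac1M\int_\Oa x\rho_0\,dx+\frac{\bar u}{a}.
\end{equation}
We verify the hypothesis on \eqref{pme} when $\Oa$ is a ball and $\rho_0$ is arbitrary, and when $\rho_0$ satisfies a star-shapedness condition. In particular, \emph{in one dimension and in spherical symmetry on a ball, all data \eqref{data} give global smooth solutions once the friction is large enough.} We also treat $a=1$ with small density and velocity of order one. We make no claim for fixed data and arbitrary $a$, where shocks may form.

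The proof has three ingredients. First, we work with the time derivative of the Lagrangian equation, whose importance for the multidimensional problem was shown in \cite{Z4}. We insert the exact Cauchy formula for the vorticity into it. The result is a damped wave system with a coercive spatial part along \emph{any} deformation, so no separate curl estimate is needed. Second, we use an energy that is uniform in the parabolic limit. Its weights are those of Jang and Masmoudi \cite{JM}, and the friction absorbs the top order commutators caused by a general geometry. Third, we subtract an approximate solution made of the Darcy flow and an initial layer. One estimate then covers the layer, the large change of shape, and the self-similar regime.

The local theory of physical vacuum is due to Coutand and Shkoller \cite{CS}, Jang and Masmoudi \cite{JM}, and Ifrim and Tataru \cite{IT}. Without damping, global solutions near affine motions were constructed in \cite{HJ,SS}. For one-dimensional weak solutions, the high friction limit and the convergence to Barenblatt solutions were proved in \cite{MM} and \cite{HMP,HPW}, by methods that do not follow the vacuum boundary. For the high friction limit toward densities bounded away from vacuum see \cite{CG,LT}, and see \cite{Peng} for large smooth isothermal solutions with strong friction. To our knowledge, the high friction limit of a moving physical vacuum boundary has not been justified before, even for a short time.

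{\bf Notations}. The letters $C$ and $c$ denote positive constants that may change from line to line. An \emph{embedding} is an injective $C^1$ map $\eta:\bar\Oa\to\mathbb{R}^n$ with $\det D\eta>0$. It is a \emph{$K$-embedding} if $|\eta(x)-\eta(y)|\ge|x-y|/K$. Since $\Oa$ is smooth and connected, maps that are $C^1$-close to a $K$-embedding are $2K$-embeddings. Repeated indices are summed.

\section{The motions with strong damping}
Let $\al=(\ga-1)^{-1}$, so that $\rho_0=\sa^\al$. For a matrix field $Q$ and an embedding $\eta$ with $J=\det D\eta$, set $(\dv_cQ)_i=\sa^{-c}\pl_k(\sa^{c+1}Q_{ik})$ and
\begin{equation}\label{F}
F(\eta)=-\dv_\al\big(J^{1-\ga}D\eta^{-T}\big)=-(\al+1)D\eta^{-T}\na\big(\sa J^{1-\ga}\big).
\end{equation}
The two expressions agree by the Piola identity. If $\varrho$ is the push-forward of $\rho_0$ by $\eta$ and $h$ is as in \eqref{pme}, then $F(\eta)=-(\na h)\circ\eta$. Note that $\int\rho_0F(\eta)\,dx=0$, and that $F(\la\eta)=\la^{1-m}F(\eta)$ for $\la>0$.

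In the time variable $at$, the flow map of \eqref{euler} solves
\begin{equation}\label{lag}
\eta_{tt}+\eta_t=\ka F(\eta),\qquad (\eta,\eta_t)|_{t=0}=(\eta_0,v_0),
\end{equation}
with $\ka=a^{-2}$, $\eta_0=\id$ and $v_0=u_0/a$. A \emph{smooth solution} is a family of embeddings that solves \eqref{lag} and is $C^\iy$ in $(x,t)$ up to $\pl\Oa$. It corresponds to a solution of \eqref{euler} for which $\Gamma$ is smooth, $\rho^{\ga-1}$ and $u$ are smooth up to $\Gamma$, and the physical vacuum condition persists.

Likewise, a \emph{Darcy flow} is a smooth family of embeddings $\xi(\cdot,s)$ with
\[
\xi_s=F(\xi),\qquad \xi(\cdot,0)=\xi_0.
\]
It pushes $\rho_0$ forward to a weak solution of \eqref{pme}, which is determined by its initial value \cite{V}. Thus the Darcy flow exists exactly as long as that solution is \emph{classical}, meaning that $\Gamma_D$ is smooth, $h$ is smooth up to $\Gamma_D$, and $\na h\neq0$ there.

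\subsection{Main results}
\begin{thm}\label{thm1}
Let $\xi$ be a Darcy flow on $[0,\iy)$, and let $k\ge2$, $K\ge1$, $0<b<1/m$. There are an integer $k'$ and constants $\ea_0,C>0$ with the following property. Suppose that $\ka>0$, that $\eta_0$ and $v_0$ are smooth with $\|v_0\|_{C^{k'}}\le K$, that $\xi_0-\theta v_0$ is a $K$-embedding for $0\le\theta\le1$, and that
\[
\int_\Oa\rho_0(\eta_0+v_0-\xi_0)\,dx=0,\qquad \ea:=\ka+\|\eta_0+v_0-\xi_0\|_{C^{k'}}\le\ea_0 .
\]
Then \eqref{lag} has a unique global smooth solution. There is a $C^k$ diffeomorphism $\psi$ of $\bar\Oa$ preserving $\rho_0\,dx$, with $\|\psi-\id\|_{C^k}\le C\ea$, such that for all $t\ge0$,
\begin{subequations}\label{est}\begin{align}
\|\eta(t)+e^{-t}v_0-\xi(\ka t)\circ\psi\|_{C^k}&\le C\ea(1+\ka t)^{-b},\label{esta}\\
\|\eta_t(t)-e^{-t}v_0-\ka\xi_s(\ka t)\circ\psi\|_{C^k}&\le C\ka\big(\ea(1+\ka t)^{-1-b}+e^{-t/2}\big).\label{estb}
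\end{align}\end{subequations}
If $\xi$ is only given on a compact interval $[0,S]$, the same holds for $0\le t\le S/\ka$ with $\psi=\id$.
\end{thm}

The map $\psi$ only relabels particles and does not affect Eulerian quantities. For the original problem we obtain the following.

\begin{thm}\label{thm2}
Assume \eqref{data}, and let $0<b<1/m$.

{\rm(i)} Suppose that the solution $\varrho$ of \eqref{pme} with datum $\rho_0$ is classical for all $s\ge0$. There are $a_0,C>0$ such that for $a\ge a_0$ problem \eqref{euler} has a unique global smooth solution, and \eqref{main} holds for all $t\ge0$. Moreover, with $s=t/a$, there are diffeomorphisms $\Phi_t$ of $\overline{\Oa(t)}$ onto ${\rm supp}\,\varrho(\cdot,s)$ such that for $x\in\Oa(t)$,
\begin{align*}
|\Phi_t(x)+\bar u/a-x|&\le Ca^{-1}(1+s)^{-b},\\
|\rho(x,t)/\varrho(\Phi_t(x),s)-1|&\le Ca^{-1}(1+s)^{-b-1/m},\\
|au(x,t)+\na h(\Phi_t(x),s)|&\le Ca^{-1}(1+s)^{-1-b}+Cae^{-at/2}.
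\end{align*}

{\rm(ii)} Let $a=1$. Suppose that $\id+\theta u_0$ is an embedding for $0\le\theta\le1$, and that the solution of \eqref{pme} with datum $(\id+u_0)_\#\rho_0$ is classical for all $s\ge0$. Then for all small $\ka>0$ problem \eqref{euler} with data $(\ka^\al\rho_0,u_0)$ has a unique global smooth solution. With $C$ independent of $\ka$ and $t$,
\begin{align*}
\dH(\Gamma(t),\Gamma_D(\ka t))&\le C\ka(1+\ka t)^{-b}+Ce^{-t},\\
\dH(\Gamma(t),\bar\Gamma(\ka t)+\vartheta_0)&\le C(1+\ka t)^{-b}.
\end{align*}
\end{thm}

\begin{rmk}
The porous media flow need not stay classical, since holes in its support close in finite time. It is always classical for a short time (Theorem \ref{thm3}). Hence the last assertion of Theorem \ref{thm1} justifies Darcy's law at the vacuum boundary for all data \eqref{data}, on every compact interval of $s$ before the first singularity of \eqref{pme}.
\end{rmk}

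\subsection{Proof of Theorem \ref{thm1}}
We begin with the structure of the differentiated equation. For two maps put $\{\eta,v\}=D\eta^TDv-Dv^TD\eta$. By \eqref{F}, $D\eta^TF(\eta)$ is a gradient, so $\{\eta,F(\eta)\}=0$. Therefore Darcy flows and solutions of \eqref{lag} satisfy
\begin{equation}\label{cauchy}
\{\xi,\xi_s\}=0,\qquad \{\eta,\eta_t\}=e^{-t}\omega_0,\quad\text{where }\omega_0=\{\eta_0,v_0\}.
\end{equation}
For matrices $\sM,q,\omega$ with $J=\det\sM>0$, let $U=q\sM^{-1}$ and define
\[
\sA(\sM)q=J^{1-\ga}\big((\ga-1)({\rm tr}\,U)I+U\big)\sM^{-T},\qquad
\sB(\sM)\omega=-J^{1-\ga}\sM^{-T}\omega\sM^{-1}\sM^{-T}.
\]
The linear map $\sA(\sM)$ is symmetric and positive definite, with
\begin{equation}\label{pos}
\sA(\sM)q:q=J^{1-\ga}\big((\ga-1)({\rm tr}\,U)^2+|U|^2\big).
\end{equation}
The derivative of $-J^{1-\ga}\sM^{-T}$ in the direction $q$ is $J^{1-\ga}((\ga-1)({\rm tr}\,U)I+U^T)\sM^{-T}$, and $U-U^T=\sM^{-T}(\sM^Tq-q^T\sM)\sM^{-1}$. Hence for every path of embeddings,
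\begin{equation}\label{Ft}
\pl_tF(\eta)=\dv_\al\big(\sA(D\eta)D\eta_t+\sB(D\eta)\{\eta,\eta_t\}\big).
\end{equation}

Next we introduce the norms. A \emph{word} $W$ is a composition of Cartesian derivatives $\pl_i$ and tangential derivatives $Z_{ik}=\pl_i\sa\,\pl_k-\pl_k\sa\,\pl_i$. Let $|W|$ be its length and $j(W)$ the number of its Cartesian letters. Set $(f,f')_c=\int_\Oa\sa^cf\cdot f'\,dx$, $|f|_c^2=(f,f)_c$, and
\[
\|f\|_N^2=\sum_{|W|\le N}|Wf|^2_{\al+j(W)},\qquad [f]_N^2=\sum_{|W|\le N}|Wf|^2_{\al+1+j(W)}.
\]
The inner product of $\|\cdot\|_N$ is written $\langle\cdot,\cdot\rangle_N$. Clearly $[f]_N+[Df]_{N-1}\le C\|f\|_N$.

Let $\mathcal{O}(l,j)$ be the set of combinations, with smooth coefficients, of words with $|W|\le l$ and $j(W)\le j$. Each field $Z=Z_{ik}$ is divergence free and annihilates $\sa$. So, for a row $Q$ of a matrix field,
\[
Z\dv_cQ=\dv_c\big(ZQ-(Q\cdot\na)Z\big),\qquad
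\pl_i\dv_cQ=\dv_{c+1}\pl_iQ+Z_{ik}Q_k+(c+1)(\pl_i\pl_k\sa)Q_k .
\]
Induction on the length gives, for $|W|=l$ and $j(W)=j$,
\begin{equation}\label{comm}
DW=WD+T_0D,\qquad W\dv_\al=\dv_{\al+j}(W+T_1)+T_2,
\end{equation}
where $T_0,T_1\in\mathcal{O}(l-1,j)$ and $T_2\in\mathcal{O}(l,j-1)$.

The Hardy inequality \cite{KMP} states that
\begin{equation}\label{hardy}
|f|_c\le C(|f|_{c+2}+|Df|_{c+2}),\qquad c>-1.
\end{equation}
With $k_0=\lceil\al\rceil+3n+2$, it implies
\begin{align}
&\|\sa^{j(W)/2}Wf\|_{L^\iy}\le C[f]_{|W|+k_0},\qquad \|f\|_{C^k}\le C[f]_{2k+k_0},\label{emb}\\
&\|f\|_N\le\da[Df]_N+C(\da)|f|_\al\quad\text{for every }\da>0.\label{interp}
\end{align}
For the first bound in \eqref{emb}, expand the $H^n$ norm of $\sa^{\lfloor j(W)/2\rfloor}Wf$ and apply \eqref{hardy} to each term $\lceil\al\rceil+2n+2$ times. For the second, apply it $\lceil\al\rceil+k+n+1$ times to each term of $\|f\|_{H^{k+n}}$. For \eqref{interp}, let $c=\al+j(W)$. The part of $|Wf|_c^2$ on $\{\sa<r\}$ is at most $r|Wf|^2_{c-1}\le Cr(\|f\|_N^2+[Df]_N^2)$. On $\{\sa\ge r\}$ we interpolate between $H^{N+1}$ and $L^2$.

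The theorem rests on four lemmas. Put $N_0=2k_0+3$.

\begin{lem}\label{lemloc}
Let $\ka>0$, let $\eta_0$ be a smooth $K$-embedding, and let $v_0$ be smooth. Then \eqref{lag} has a unique smooth solution on $[0,T]$, where $T>0$ depends only on $\sa,\ga,\ka,K$ and an upper bound for $\|(\eta_0,v_0)\|_{C^{N_0+2}}$.
\end{lem}

\begin{lem}\label{lemdar}
Let $\xi$ be a Darcy flow on $[0,\iy)$ with $\int\rho_0\xi_0\,dx=0$. Put $\bar X=\xi/\la$ and $\tau=\ln\la$. Then $\bar X$ is a $C$-embedding for all $\tau$, it converges to a smooth embedding $\bar X_\iy$, and
\begin{equation}\label{Xbar}
\|\pl_\tau^i(\bar X-\bar X_\iy)\|_{C^k}\le C(i,k,\beta')\la^{-\beta'}\qquad\text{for all } i,k\ge0,\ \beta'<2 .
\end{equation}
Every $C^2$ embedding $X$ with $F(X)=X$, and in particular $\bar X_\iy$, maps $\bar\Oa$ onto $\bar B_{R_*}$ and pushes $\rho_0$ forward to $\varrho_*=((R_*^2-|y|^2)/(2\al+2))^\al$. Moreover,
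\begin{equation}\label{poin}
(\sA(D\bar X_\iy)Dz,Dz)_{\al+1}\ge|z|_\al^2\qquad\text{for smooth $z$ with }\textstyle\int\rho_0z\,dx=0 .
\end{equation}
\end{lem}

The other two lemmas share the following setting. Let $N\ge N_0$, $K\ge1$ and $g=g(t)\ge0$. Let $A(x,t,q)$ be a symmetric linear map on matrices and $H(x,t,q)$ a matrix, both smooth for $|q|\le\da_0$. Assume that
\begin{equation}\label{hyp}
A\ge K^{-1},\quad H(x,t,0)=0,\quad |\pl_x^i\pl_q^{l}A|\le K,\quad|\pl_x^i\pl_q^{l}H|\le Kg
\end{equation}
for $i\le N+1$ and $l\le N+2$. Let $w,z$ be smooth, with $|Dw|\le\da_0$ and $[Dw]_{N-1}\le K$. Evaluating all coefficients at $q=Dw$, we put
\begin{gather*}
Q=ADz+H,\qquad B=(\pl_qA)Dz+\pl_qH,\\
\cA=\sum_{|W|\le N}(ADWz,DWz)_{\al+1+j(W)},\qquad \cB=\sum_{|W|\le N}(BDWw,DWz)_{\al+1+j(W)}.
\end{gather*}

\begin{lem}\label{lemcom}
Let $G_0=g+[Dz]_{N-1}$ and $\cR=[Dz]_N+G_0[Dw]_N$, and let a dot denote the total time derivative. Then $\cA$ is comparable to $[Dz]_N^2$, and
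\begin{gather*}
|\cB|\le CG_0[Dw]_N[Dz]_N,\qquad\|\dv_\al Q\|_{N-1}\le C\cR,\\
|\langle\dv_\al Q,z\rangle_N+\cA+\cB|\le C\cR\|z\|_N,\\
\begin{split}
&\Big|2\langle\dv_\al Q,z_t\rangle_N+\frac{d}{dt}(\cA+2\cB)\Big|\\
&\qquad\le C\cR\|z_t\|_N+C\big(\|\dot A\|_{L^\iy}[Dz]_N+\|\dot B\|_{L^\iy}[Dw]_N+G_0[Dw_t]_N\big)[Dz]_N .
\end{split}
\end{gather*}
The constants depend only on $\sa,\ga,N$ and $K$.
\end{lem}

\begin{lem}\label{lemen}
Suppose in addition that
\[
w_t=\mu z,\qquad z_{tt}+z_t=\mu\,\dv_\al Q+r,
\]
where $0<\mu(t)\le\ka$ and $-K\mu^2\le\mu_t\le0$. Put $G=g+\|z\|_N+\|z_t\|_N$, and assume that $\mu G\le K$, $|\pl_tA|+|\pl_t\pl_qA|\le K\mu g$ and $|\pl_t\pl_qH|\le Kg$. Define
\[
\cE=\tfrac12\|z\|_N^2+\langle z,z_t\rangle_N+\|z_t\|_N^2+\mu\cA,\qquad \cD=\|z_t\|_N^2+\mu[Dz]_N^2 .
\]
Then $\cE$ is comparable to $\|z\|_N^2+\cD$. For small $\ka$, with constants independent of $\ka$,
\begin{equation}\label{en}
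\frac{d}{dt}(\cE+2\mu\cB)+c\cD\le C\mu\big(\|z\|_N^2+G\cE+G^2[Dw]_N^2\big)+\langle r,z+2z_t\rangle_N .
\end{equation}
\end{lem}

We first deduce the theorem from these lemmas. By a translation we assume $\int\rho_0\xi_0\,dx=0$. Fix
\[
\beta=1+mb<\beta'<2,\qquad N=2\max\{k,N_0\}+4+k_0,\qquad k'=N+4.
\]
Let $s=\ka t$, let $\la=\la(s)$ be as in \eqref{bar}, and set
\[
\mu=\la_t/\la=\ka\la^{-m},\qquad g=\ka^{-1}e^{-t/2}+\la^{-\beta'} .
\]
Then $\mu_t=-m\mu^2$, $\mu\le g$ and $\mu g\le2$. Since $\la^m\le1+mt$, powers of $\la$ are absorbed by exponentials of $-t$. In Steps 1 and 2 the symbol $O(\cdot)$ also covers $x$-derivatives: up to order $N+2$ for maps, $N+1$ for their brackets, and $N$ for residuals. No constant depends on $\ka$, $\ea$ or $t$.

{\em Step 1}. We construct an approximate solution. Let $d=\eta_0+v_0-\xi_0$. Let $\chi(s)$ be smooth, equal to $1$ near $0$, and zero for $s\ge1$. Put
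\[
\tilde\xi(s)=\xi(s)+\chi(s)d,\qquad \Psi(s,t)=F(\tilde\xi(s)-e^{-t}v_0)-F(\tilde\xi(s)).
\]
For $0\le s'\le\ka t$ and $0\le\theta\le1$, the maps $(\tilde\xi(s')-\theta e^{-t}v_0)/\la(s')$ are $C$-embeddings if $\ea_0$ is small. Indeed, they are close to $\bar X$ when $t$ exceeds a large fixed $t_1$, and close to $\xi_0-\theta e^{-t}v_0$ when $t\le t_1$. So $\Psi(s',t)$ is defined in this range, and it is $O(e^{-t})$ together with its derivatives in $s'$ and $t$. Define $\zeta(x,t)$ by
\[
\zeta_{tt}+\zeta_t=\Psi(0,t),\qquad \zeta(0)=0,\qquad\zeta_t(0)=-\xi_s(0).
\]
Then $\zeta=O(1)$ and $\zeta_t,\zeta_{tt}=O((1+t)e^{-t})$. The approximate solution is
\begin{equation}\label{ansatz}
\hat\eta=\tilde\xi(s)-e^{-t}v_0+\ka\chi(s)\zeta .
\end{equation}
It has exactly the initial data $(\eta_0,v_0)$, and $\hat\eta/\la$ is a $C$-embedding. Since $F$, $d$ and $\zeta$ have zero $\rho_0$-mean,
\begin{equation}\label{mean}
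\int\rho_0\hat\eta\,dx=-e^{-t}\int\rho_0v_0\,dx=\int\rho_0\eta\,dx.
\end{equation}

Direct substitution gives $\hat\eta_{tt}+\hat\eta_t-\ka F(\hat\eta)=\ka(\ka\xi_{ss}+R_1+R_2)$, where
\begin{align*}
R_1&=(\chi'+\ka\chi'')(d+\ka\zeta)+2\ka\chi'\zeta_t+\big(F(\xi)-F(\tilde\xi)\big)+\big(F(\tilde\xi-e^{-t}v_0)-F(\hat\eta)\big),\\
R_2&=\chi(s)\Psi(0,t)-\Psi(s,t).
\end{align*}
The term $R_1$ vanishes for $s\ge1$. It is $O(\ea)$, and its time derivative is $O(\ea(\ka+e^{-t/2}))$. As a function of $(s,t)$, the term $R_2$ vanishes at $s=0$, so $R_2$ and its total time derivative are $O(\ka(1+t)e^{-t})$. Finally $\la^{m-1}\ka\xi_{ss}=\mu(\pl_\tau+1-m)(\bar X+\bar X_\tau)$, whose time derivative is $O(\mu^2)$. Hence $R=\la^{m-1}(\ka\xi_{ss}+R_1+R_2)$ satisfies
\begin{equation}\label{res}
R(0)=O(\ea),\qquad R_t=O(\ea\mu g).
\end{equation}
We have $\{\tilde\xi,v_0\}=\omega_0+O(s)$, and $\{\tilde\xi,\tilde\xi_s\}=O(\ea)1_{s\le1}$ by \eqref{cauchy}. Therefore
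\begin{equation}\label{vort}
\{\hat\eta,\hat\eta_t\}=e^{-t}\omega_0+O\big(\ka(1+t)e^{-t}+\ka\ea1_{s\le1}\big).
\end{equation}

{\em Step 2}. We derive the equation for the error. Set $X=\eta/\la$ and $V=X_t/\mu$, and define $\hat X,\hat V$ from $\hat\eta$ in the same way. Equation \eqref{lag} divided by $\mu\la$ is
\begin{equation}\label{Xeq}
V_t+(1+(2-m)\mu)V+(1+(1-m)\mu)X-F(X)=0,
\end{equation}
and $(\hat X,\hat V)$ solves it with right side $R$. Let $\ell=e^{-t}/(\mu\la^2)$. By \eqref{cauchy}, \eqref{Xbar}, \eqref{ansatz} and \eqref{vort},
\[
\{X,V\}=\ell\omega_0,\qquad\{\hat X,\hat V\}=\ell\omega_0+O(\ea g),\qquad \ell,\ \ell_t,\ \hat V,\ \hat V_t=O(g).
\]
Put $w=X-\hat X$ and $z=V-\hat V$. Differentiate \eqref{Xeq} in time, and use \eqref{Ft} and \eqref{res}. This gives
\begin{equation}\label{zeq}
w_t=\mu z,\qquad z_{tt}+z_t+\mu z=\mu\,\dv_\al(ADz+H)+c_1\mu z_t+\mu^2(c_2z+c_3w)+O(\ea\mu g),
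\end{equation}
where $c_1,c_2,c_3$ are real numbers depending only on $m$, and
\begin{align*}
A(x,t,q)&=\sA(D\hat X+q),\\
H(x,t,q)&=\big(\sA(D\hat X+q)-\sA(D\hat X)\big)D\hat V+\ell\big(\sB(D\hat X+q)-\sB(D\hat X)\big)\omega_0 .
\end{align*}
For small $\da_0$ these coefficients satisfy the hypotheses of Lemmas \ref{lemcom} and \ref{lemen}, uniformly in $\ka$. Initially $w=z=0$ and $z_t=-R(0)$, so $\cE(0)\le C\ea^2$. By \eqref{mean}, $z$ has zero $\rho_0$-mean. Thus \eqref{interp} and \eqref{poin} give
\begin{equation}\label{zD}
\mu\big(\|z\|_N^2+\|z_t\|_N^2\big)\le C\cD .
\end{equation}

{\em Step 3}. We prove that
\begin{equation}\label{Y}
Y(t):=\sup_{[0,t]}\la^{2\beta}\cE+\int_0^t\la^{2\beta}\cD\le C\ea^2
\end{equation}
on any interval of existence on which $Y\le\da_1^2$, where $\da_1$ is small and fixed. Integrating $w_t=\mu z$ and using $\int_0^\iy\mu\la^{-c}\,dt=1/c$, we get
\begin{equation}\label{w}
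\|w\|_N^2\le CY,\qquad [Dw]_N^2\le\int_0^t\mu\la^{-2\beta}\int_0^t\la^{2\beta}\mu[Dz]_N^2\le\min\{\ka t,1\}\,Y .
\end{equation}
In particular $|Dw|\le\da_0$ and $\mu G\le C$, so Lemma \ref{lemen} applies. Set
\[
\cS=\mu G^2[Dw]_N^2+\mu G\cE+\mu g\big(\ea+\|w\|_N+[Dw]_N\big)\cE^{1/2}.
\]
Note that $\mu\cE\le C\mu\|z\|_N^2+C\ka\cD$ and $\mu^2|\cB|\le C\ka(\cD+\cS)$. So \eqref{en}, \eqref{zeq} and \eqref{interp} yield
\begin{equation}\label{high}
\Big(\frac d{dt}+2\beta\mu\Big)(\cE+2\mu\cB)+c\cD\le C\mu|z|_\al^2+C\cS .
\end{equation}

The decay comes from the estimate without derivatives. Let $\cA_0=(ADz,Dz)_{\al+1}$ and $\cE_0=\frac12|z|_\al^2+(z,z_t)_\al+|z_t|_\al^2+\mu\cA_0$. Multiply \eqref{zeq} by $\sa^\al(z+2z_t)$ and integrate. We use $|\dv_\al H|\le Cg[Dw]_N$, $|\dot A|\le C\mu G$ and $\mu^2|z|^2_\al\le C\cS$ to obtain
\[
\frac{d}{dt}\cE_0+\frac12|z_t|^2_\al+\mu|z|_\al^2+\mu\cA_0\le C\cS .
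\]
Since $|DX-D\bar X_\iy|\le C(g+\da_1)$, inequality \eqref{poin} gives $\cA_0\ge(1-Cg-C\da_1)|z|_\al^2$. Also
\[
2\beta\mu\cE_0\le\beta\mu|z|_\al^2+\tfrac12|z_t|_\al^2+4\ka\mu\cA_0+C\cS,\qquad \mu g|z|^2_\al\le C\cS.
\]
Because $\beta<2$, for small $\ka$ and $\da_1$ we conclude that
\begin{equation}\label{low}
\Big(\frac d{dt}+2\beta\mu\Big)\cE_0+\Big(1-\frac\beta2\Big)\mu|z|_\al^2\le C\cS .
\end{equation}

Add a large multiple of \eqref{low} to \eqref{high}, multiply by $\la^{2\beta}$, and integrate. We have $\cB(0)=0$ and $2\mu|\cB|\le\frac12\cE+C\mu G^2[Dw]_N^2$. Hence
\[
Y(t)\le C\ea^2+CY(t)^2+C\sup_{[0,t]}\Pi+C\int_0^t\la^{2\beta}\cS,\qquad \Pi:=\la^{2\beta}\mu g^2[Dw]_N^2 .
\]
The factor $\la^{2\beta}\mu g^2$ is nonincreasing when $\ka\le1/4$. As $\mu g\le2$, for every $\da>0$ we get
\[
\frac{d\Pi}{dt}\le2\la^{2\beta}\mu^2g^2[Dw]_N[Dz]_N\le\da\la^{2\beta}\cD+C(\da)\la^{2\beta}\cS .
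\]
Since $\Pi(0)=0$, the term $\sup\Pi$ can be absorbed.

To bound $\cS$ we use \eqref{w}. The part $\mu(\|z\|_N+\|z_t\|_N)^2[Dw]_N^2$ contributes at most $CY^2$ to the integral, by \eqref{zD}. In the other parts we use $\cE\le\la^{-2\beta}Y$. This leads to
\[
Y(t)\le C\ea^2+CY(t)^2+C\int_0^t\Theta\,(Y+\ea^2),\qquad
\Theta=\mu\big(\la^{2\beta}g^2\min\{\ka t,1\}+\la^\beta g+\la^{-\beta}\big).
\]
The factor $\ka t$ cancels the negative power of $\ka$ in $\mu g^2$, and so
\[
\Theta\le Ce^{-t/4}+C\mu\big(\la^{\beta-\beta'}+\la^{-\beta}\big).
\]
Thus $\int_0^\iy\Theta\,dt\le C$ uniformly in $\ka$. For small $\da_1$, Gronwall's inequality proves \eqref{Y}.

{\em Step 4}. If $\ea_0$ is small, a continuity argument shows that \eqref{Y} holds on the whole interval of existence. By \eqref{emb} and \eqref{w}, $X$ remains a $C$-embedding, and $(\eta,\eta_t)$ is bounded in $C^{N_0+2}$ on bounded time intervals. So the solution is global by Lemma \ref{lemloc}.

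Moreover, $w$ has a limit $w_\iy$ with $\|w_\iy\|_{C^{k+2}}\le C\ea$, and
\[
\|w-w_\iy\|_{C^{k+2}}+\|z\|_{C^{k+2}}+\|z_t\|_{C^{k+2}}\le C\ea\la^{-\beta}.
\]
Letting $t\to\iy$ in \eqref{Xeq}, we see that the embedding $X_\iy=\bar X_\iy+w_\iy$ satisfies $F(X_\iy)=X_\iy$. By Lemma \ref{lemdar}, $\psi=\bar X_\iy^{-1}\circ X_\iy$ is a diffeomorphism of $\bar\Oa$ that preserves $\rho_0\,dx$, and $\|\psi-\id\|_{C^k}\le C\ea$. Now
\[
\frac{\eta+e^{-t}v_0-\xi\circ\psi}{\la}=(w-w_\iy)+(\bar X-\bar X_\iy)-(\bar X-\bar X_\iy)\circ\psi+\frac{\chi}{\la}(d+\ka\zeta).
\]
In $C^k$, the right side is at most $C\ea\la^{-\beta}$, and its time derivative is at most $C\ea\mu\la^{-\beta}+C\ka e^{-t/2}1_{s\le1}$. Since $\la^{1-\beta}=(1+ms)^{-b}$, this proves \eqref{est}.

If $\xi$ is only given on $[0,S]$, then $\la\le C$ and $g\ge c$ for $\ka t\le S$. Hence $\mu|z|_\al^2\le C\cS$, and \eqref{low} is not needed. Also $\int_0^t\mu\cE\le CY$, which replaces \eqref{zD}. The rest of Steps 1--3 is unchanged, and \eqref{Y} gives \eqref{est} with $\psi=\id$. It remains to prove the four lemmas.

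\subsubsection{Proof of Lemma \ref{lemcom}}
The equivalence for $\cA$ follows from the first identity in \eqref{comm} by induction on the length. The bound for $\cB$ follows from $|B|\le CG_0$.

By the chain rule, a word applied to $Q$ is a sum of products of two types:
\[
O(1)\,(W_0Dz)\prod_iW_iDw,\qquad O(g)\prod_iW_iDw .
\]
The words may be empty, and in the second type there is at least one factor because $H(x,t,0)=0$. Consider such a product in which no word is longer than $N$, the total length is at most $N+1$, and there are at most $j'$ Cartesian letters in total. All factors except a longest one have length at most $(N+1)/2\le N-1-k_0$. We bound these by \eqref{emb}, each with its own share of the weight, and we put the longest one in $L^2$. Thus the product has $|\cdot|_{\al+1+j'}$ norm at most $C\cR$. In particular $[Q]_N\le C\cR$.

By \eqref{hardy}, $|\dv_cP|_c\le C(|P|_{c+2}+|DP|_{c+2})$ for every $P$. Together with \eqref{comm}, this gives $\|\dv_\al Q\|_{N-1}\le C[Q]_N\le C\cR$.

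Now let $|W|\le N$, $j=j(W)$, and
\[
P=WQ+T_1Q-ADWz-BDWw .
\]
The factors of length $N$ cancel in $P$. So $P$ and $DP$ are sums of products of the above kind with $j'=j+1$, and $|\dv_{\al+j}P|_{\al+j}\le C\cR$. Also $|T_2Q|_{\al+j}\le C[Q]_N$, because $T_2\in\mathcal{O}(N,j-1)$. We have shown that
\[
\big|W\dv_\al Q-\dv_{\al+j}(ADWz+BDWw)\big|_{\al+j}\le C\cR .
\]
Pair this with $Wz$ and with $2Wz_t$ in $(\cdot,\cdot)_{\al+j}$, integrate by parts, and sum over $W$. There are no boundary terms, since $\sa^{\al+j+1}$ vanishes on $\pl\Oa$. The last two inequalities of the lemma follow from the symmetry of $A$ and the product rule in $t$.

\subsubsection{Proof of Lemma \ref{lemen}}
We start from the identity
\[
\frac d{dt}\Big(\frac12\|z\|_N^2+\langle z,z_t\rangle_N+\|z_t\|_N^2\Big)+\|z_t\|_N^2=\langle z_{tt}+z_t,z+2z_t\rangle_N .
\]
The hypotheses and \eqref{emb} give $G_0\le CG$, $|\dot A|\le C\mu G$ and $|\dot B|\le C(G+\mu G^2)\le CG$. Apply Lemma \ref{lemcom}, and use $\mu_t\cA\le0$. We find that
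\begin{align*}
&\frac d{dt}(\cE+2\mu\cB)+\|z_t\|_N^2+\mu\cA-\langle r,z+2z_t\rangle_N\\
&\qquad\le C\mu\cR(\|z\|_N+\|z_t\|_N)+C\mu G[Dw]_N[Dz]_N+C\mu^2G[Dz]_N^2 .
\end{align*}
The last term is at most $C\mu G\cE$. By Young's inequality the other two are at most $\frac12\mu\cA+C\mu(\|z\|_N^2+\|z_t\|_N^2+G^2[Dw]_N^2)$. For small $\ka$ we absorb $C\mu\|z_t\|_N^2$ and obtain \eqref{en}.

\subsubsection{Proof of Lemma \ref{lemloc}}
Ifrim and Tataru \cite[Theorems 1, 2 and 4]{IT} proved, for all $n$ and $\ga>1$, that the undamped physical vacuum problem is locally well posed in weighted Sobolev spaces of every sufficiently high order, with a continuation criterion that is independent of the order. We use the following consequence. For a constant $\nu>0$ and smooth data, the equation $\eta_{tt}=\nu F(\eta)$ has a smooth solution, which continues as long as $\eta$ remains a $C$-embedding and $(\eta,\eta_t)$ remains bounded in $C^3$.

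In the time variable $1-e^{-t}$, which we again call $t$, problem \eqref{lag} becomes $\eta_{tt}=\nu(t)F(\eta)$ with $\nu=\ka(1-t)^{-2}$ and the same data. On $[0,1/2]$ replace $\nu$ by a nondecreasing step function with values in $[\ka,4\ka]$, and solve step by step. Then $\{\eta,\eta_t\}=\omega_0$ throughout. Let $w=\eta-\eta_0$, $z=\eta_t$ and $y=F(\eta)$. By \eqref{Ft},
\[
w_t=z,\qquad z_t=\nu y,\qquad y_t=\dv_\al Q+\dv_\al(\sB(D\eta_0)\omega_0),
\]
where $A=\sA(D\eta_0+q)$ and $H=(\sB(D\eta_0+q)-\sB(D\eta_0))\omega_0$. Choose $\da_0$ so small that $|Dw|\le\da_0$ makes $\eta$ a $2K$-embedding.

Let $e_N=1+\|y\|_N^2+[Dz]_N^2+[Dw]_N^2$ and $N\ge N_0$. Suppose that $|Dw|\le\da_0$ and that $e_{N-1}$ is bounded, and allow the constants to depend on this bound. Then $\dot A$ and $\dot B$ are bounded. By Lemma \ref{lemcom} with $g=1$, for large $C_1$ the quantity
\[
1+\nu\|y\|_N^2+\cA+2\cB+C_1[Dw]_N^2
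\]
is comparable to $e_N$, and on each step its derivative is at most $Ce_N$. The jumps of $\nu$ multiply it by at most $4$ in total. Hence $e_N\le C$. The equations and Lemma \ref{lemcom} also give $|\frac d{dt}e_{N-1}|\le Ce_N$.

For $N=N_0$, it follows that the bounds $e_{N_0-1}\le2e_{N_0-1}(0)$ and $|Dw|\le\da_0$ persist up to a time $T$ with the stated dependence. By induction on $N$, every $e_N$ is bounded on $[0,T]$, uniformly in the step function. We let the step functions converge to $\ka(1-t)^{-2}$. The Arzel\`a--Ascoli theorem gives a solution that is smooth in $x$, and the equation makes it smooth in $t$.

For uniqueness, return to the original time. Let $w$ be the difference of two solutions and $z=w_t$. By \eqref{cauchy} and \eqref{Ft}, $z_{tt}+z_t=\ka\,\dv_\al(\sA(D\eta)Dz+H)$, where $|H|\le C|Dw|$ and $|\dot H|\le C(|Dw|+|Dz|)$. Gronwall's inequality for
\[
|z_t|_\al^2+\ka(\sA(D\eta)Dz+2H,Dz)_{\al+1}+C_1|Dw|^2_{\al+1}
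\]
shows that $w=0$.

\subsubsection{Proof of Lemma \ref{lemdar}}
We use two theorems of Kienzler, Koch and V\'azquez \cite[Theorems 1 and 2]{KKV} on continuous nonnegative weak solutions of \eqref{pme}.

\smallskip
(K1) There is $\da_*>0$ with the following property. If $(x_n+s-\da_*)_+\le h\le(x_n+s+\da_*)_+$ on $B_1\times(-1,0]$, then in $B_{1/2}\times(-1/2,0]$ the free boundary is a smooth graph and $h$ is smooth up to it. The bounds on all derivatives are universal, and $|\na h-e_n|\le1/2$ where $h>0$.

(K2) If the initial density is bounded and compactly supported, with mass $M$ and center of mass $0$, then for large $s$,
\[
(R_*^2-C\la^{-2}-|y|^2)_+\le2\la^{m-2}h(\la y,s)\le(R_*^2+C\la^{-2}-|y|^2)_+ .
\]

By the symmetries of the equation, (K1) applies at any scale, and to traveling waves $\nu(e\cdot x+\nu s)_+$ of any speed $\nu>0$ and unit direction $e$.

By (K2), the solutions $L^{m-2}h(Ly,L^ms)$ with $L$ large satisfy the hypothesis of (K1), at a fixed small scale, around each point of the limiting free boundary with $1\le s\le2$. Away from that boundary the equation is uniformly parabolic. Consider
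\[
\pi(y,\tau)=\la^{m-2}h(\la y,s)-\tfrac12(R_*^2-|y|^2)
\]
on the rescaled positivity set. This set is uniformly smooth, and all derivatives of $\pi$ in $(y,\tau)$ are bounded on it. Moreover $\pi=O(\la^{-2})$ by (K2). By interpolation, all derivatives of $\pi$ are $O(\la^{-\beta'})$, and we extend $\pi$ to all $y$ with the same bounds. Since
\[
\bar X_\tau=F(\bar X)-\bar X=-\na\pi(\bar X,\tau),
\]
the standard estimates for flows give \eqref{Xbar}, the uniform embedding property, and $F(\bar X_\iy)=\bar X_\iy$.

If $F(X)=X$, then the corresponding $h$ satisfies $\na h=-y$ on the connected set $X(\Oa)$. It is positive there and vanishes on the boundary. So $X(\Oa)$ is a ball centered at $0$, and the mass determines its radius.

By \eqref{pos} and the change of variables $y=\bar X_\iy(x)$, inequality \eqref{poin} follows from
\begin{equation}\label{gap}
\int\varrho_*^\ga|\na f|^2\,dy\ge\int\varrho_*f^2\,dy\qquad\text{when }\int\varrho_*f\,dy=0 .
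\end{equation}
This spectral gap is known (cf.\ \cite{Seis}), and the proof is short. The operator $-\varrho_*^{-1}\dv(\varrho_*^\ga\na)=y\cdot\na-\varrho_*^{\ga-1}\Delta$ is symmetric in $L^2(\varrho_*)$ and preserves the polynomials of degree at most $l$. Modulo lower degrees, it acts on homogeneous polynomials of degree $l$ as $l+|y|^2\Delta/(2\al+2)$. The decomposition into harmonic polynomials shows that $|y|^2\Delta$ has nonnegative eigenvalues. So \eqref{gap} holds for polynomials, and hence for all $f\in C^1(\bar B_{R_*})$. This completes the proof of Lemma \ref{lemdar} and of Theorem \ref{thm1}.

\subsection{Proof of Theorem \ref{thm2}}
For (i), apply Theorem \ref{thm1} with
\[
\xi_0=\id,\qquad\ka=a^{-2},\qquad\eta_0=\id-\bar u/a,\qquad v_0=u_0/a .
\]
For large $a$ its hypotheses hold with $K=2$ and $\ea\le C/a$. The flow map of \eqref{euler} is $\eta(\cdot,at)+\bar u/a$. Define $\Phi_t$ by $\Phi_t(\eta(y,at)+\bar u/a)=\xi(\psi(y),s)$. The bound for $\Phi_t$ and the first line of \eqref{main} follow from \eqref{esta}. The bound for the velocity follows from \eqref{estb}.

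Since $\psi$ preserves $\rho_0\,dy$, the ratio of the two densities is $\det D(\xi\circ\psi)/\det D\eta$. We divide both matrices by $\la$ and use \eqref{esta} to get the bound for the density. Finally, by \eqref{Xbar}, $\Gamma_D(s)$ is within $C\la^{1-\beta'}$ of $\bar\Gamma(s)$ translated by the center of mass of $\rho_0$. This gives the second line of \eqref{main}.

In (ii), the flow map solves \eqref{lag} with $\eta_0=\id$ and $v_0=u_0$. Take $\xi_0=\id+u_0$, so that $\ea=\ka$. By compactness, the maps $\xi_0-\theta v_0$ are $K$-embeddings for a single $K$. The center of mass of the Darcy flow is $\vartheta_0$. Both estimates now follow from \eqref{esta} and \eqref{Xbar}.

\section{The motions starting from balls and star-shaped domains}
In this section we verify the hypothesis on the porous media flow in Theorem \ref{thm2}. Let $\xi_0$ be a smooth embedding, let $\Oa_0=\xi_0(\Oa)$, and let $h$ correspond to the weak solution of \eqref{pme} with datum $(\xi_0)_\#\rho_0$. We write $h_0=h(\cdot,0)$ and $\Oa_s=\{h(\cdot,s)>0\}$. Recall from \cite{V} that $h$ is bounded and continuous, that it is smooth where it is positive, and that its support is bounded on bounded time intervals.

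\subsection{Main results}
We consider two conditions:
\begin{itemize}
\item[(A)] $\Oa_0$ is a ball (an interval if $n=1$);
\item[(B)] there is a point $x_*$ such that $(x-x_*)\cdot\na h_0<2h_0$ on $\bar\Oa_0$.
\end{itemize}
Condition (A) requires no symmetry of the density. Condition (B) holds whenever $\Oa_0$ is strictly star-shaped about $x_*$ and the density is nonincreasing along rays from $x_*$. It also holds when $\sqrt{h_0}$ is concave on a convex $\Oa_0$.

\begin{thm}\label{thm3}
The Darcy flow starting from $\xi_0$ exists for a short time. Under {\rm(A)} or {\rm(B)} it exists for all time.
\end{thm}

Together with Theorem \ref{thm2}, this immediately gives a result whose hypotheses involve only the initial data.

\begin{thm}\label{thm4}
Assume \eqref{data}, and let $0<b<1/m$. Suppose that $\Oa$ is a ball, or that $(x-x_*)\cdot\na\sa<2\sa$ on $\bar\Oa$ for some $x_*$. Then for all sufficiently large $a$, problem \eqref{euler} has a unique global smooth solution, which satisfies \eqref{main} and the other conclusions of Theorem \ref{thm2}{\rm(i)}.

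If $n=1$ and $u_0'>-1$ on $\bar\Oa$, then the conclusions of Theorem \ref{thm2}{\rm(ii)} hold for every $\rho_0$ as in \eqref{data}.
\end{thm}

\begin{rmk}
Theorem \ref{thm3} is close to known results. Smoothness of the interface was proved in \cite{AV} for $n=1$, in \cite{DH,Koch} for short times, and in \cite{DHL} for all times when $\sqrt{h_0}$ is concave. Steps 2--4 below follow the strategy of Caffarelli, V\'azquez and Wolanski \cite{CVW,CW}, and case {\rm(A)} is essentially contained in their work combined with \cite{Koch}. We give a proof in the precise form needed here. A recent preprint \cite{LWZ}, which we do not use, obtains all-time smoothness for convex supports under a weak nondegeneracy condition. Any such result enlarges the class of data covered by Theorem \ref{thm2}.
\end{rmk}

\subsection{Proof of Theorem \ref{thm3}}
{\em Step 1}. We prove local existence by letting $\ka\to0$. Solve \eqref{lag} with $\eta_0=\xi_0$ and $v_0=\ka F(\xi_0)$, so that $\omega_0=0$. For any large $N$, Lemma \ref{lemen} applies to $w=\eta-\xi_0$ and $z=\eta_t/\ka$, with $\mu=\ka$, $A=\sA(D\xi_0+q)$, and with $H$, $g$, $r$ all zero. Here $z(0)=F(\xi_0)$ and $z_t(0)=0$, so $\cE(0)$ is bounded uniformly in $\ka$.

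Let $Y=\sup_{[0,t]}\cE+\int_0^t\cD$ and $s=\ka t$. As in \eqref{w}, $[Dw]_N^2\le sY$. While $Y\le Y_*$, and while $s$ and $\ka$ are small in terms of $Y_*$, estimate \eqref{en} gives
\[
Y\le C\cE(0)+C(Y_*)(s+\sqrt\ka).
\]
Choose $Y_*$ large. By Lemma \ref{lemloc}, the solutions exist and satisfy $Y\le Y_*$ on an interval $0\le s\le s_N$ independent of $\ka$. Since $\eta_s=z$ and $\ka z_s+z=F(\eta)$, a subsequence converges to a solution of $\xi_s=F(\xi)$. Thus for each large $k$ there is a Darcy flow of class $C^k$ on some interval depending on $k$.

These flows agree, since each is the flow of $-\na h$. Fix one of them. On its interval, $h$ is $C^2$ up to the free boundary, and $h_s=|\na h|^2>0$ there. By Taylor's formula, (K1) applies at a small scale at each boundary point with $s>0$. So $h$ is smooth up to the boundary for $s>0$. It follows that $\xi$ is $C^k$ on this fixed interval for every $k$.

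{\em Step 2}. Assume (A) or (B), with the center of the ball or the point $x_*$ at the origin. Suppose that the maximal interval of existence is $[0,S)$ with $S<\iy$. Let $\cK=\bigcup_{0\le s<S}\bar\Oa_s\times\{s\}$. We show that for some $\da>0$,
\begin{equation}\label{nd}
-x\cdot\na h\ge c,\quad h_s\ge c,\quad|\na h|+|h_s|\le C,\quad\Delta h\ge-C\quad\text{on }\cK\cap\{h\le\da,\ s\ge S/2\}.
\end{equation}

For $k\ge1$, the operator $L_k=\pl_s-(\ga-1)h\Delta-k\na h\cdot\na$ obeys the maximum principle for smooth functions on $\cK$, with no condition on the free boundary. Indeed, suppose that $\phi$ attains its minimum over earlier times at a free boundary point. There $h=0$. Also $(\pl_s-\na h\cdot\na)\phi\le0$, because this is the derivative along a boundary trajectory, and $\na h\cdot\na\phi\ge0$, because $\na h$ points inward. Hence $L_k\phi\le0$ at that point.

Since $L_{2\ga}\Delta h=(\ga-1)(\Delta h)^2+2|D^2h|^2\ge0$, we have $\Delta h\ge-C$ on $\cK$. Therefore $e^{-Cs}$ is a subsolution of the linearized operator $\cL=L_2-(\ga-1)\Delta h$. The symmetries of \eqref{pme} show that $\cL$ annihilates
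\[
\pl_ih,\qquad h_s,\qquad h+sh_s,\qquad \phi_*:=2h-x\cdot\na h .
\]
For small $s_0>0$, the function $h+(s+s_0)h_s$ is positive on $\bar\Oa_0$ at $s=0$. So it is at least $c$ on $\cK$. Consequently $h_s\ge c$ where $h$ is small, and $(s+s_0)h$ is nondecreasing in $s$.

In case (B), $\phi_*>0$ initially, and comparison gives
\begin{equation}\label{phi}
\phi_*\ge c(1+|h_s|)
\end{equation}
on $\cK$.

In case (A), let $\Oa_0=B_R$. The boundary moves outward with positive speed, so $h>\da$ on $\bar B_R\times[S/2,S]$ for some $\da>0$. Comparing $h$ with its reflection in a hyperplane that misses $\bar B_R$, we get $e\cdot\na h\le0$ for every unit vector $e$ with $e\cdot x>R$. So, for $|x|>R$, we have $x\cdot\na h\le0$, with strict inequality where $\na h\ne0$. Hence $\phi_*\ge c$ on the parts $\{s=S/2\}$ and $\{h=\da\}$ of the boundary of the set in \eqref{nd}. On these parts $h_s$ is bounded. Comparison gives \eqref{phi} on that set.

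In both cases, $|\na h|^2=h_s-(\ga-1)h\Delta h\le C\phi_*+C\le C(1+|\na h|)$. This bounds $\na h$ and then $h_s$. After decreasing $\da$, we obtain \eqref{nd}.

{\em Step 3}. Let $x_0$ lie in the closure of $\bigcup_{s<S}\Oa_s$, with $h(x_0,S)=0$. We show that the direction of $(\na h,h_s)$ has a limit at $(x_0,S)$. By \eqref{nd}, $x_0\ne0$. Rotate so that $e_n=-x_0/|x_0|$, move $(x_0,S)$ to the origin, and let $\mathcal{Q}_r=B_r\times(-r,0)$. For some $r_0>0$,
\begin{equation}\label{loc}
\pl_nh\ge c_0,\quad h_s\ge c_0,\quad|\na h|+|h_s|\le C_0,\quad\Delta h\ge-C_0\qquad\text{in }\cK\cap\mathcal{Q}_{r_0}.
\end{equation}
The rescalings $h^r(x,s)=h(rx,rs)/r$, $r\le1$, preserve these bounds and the equation. So we may assume that \eqref{loc} holds in $\mathcal{Q}_{2\Lambda}$, where $\Lambda=5C_0/c_0$. Let $P=(\Lambda e_n,-3)$. We claim that every smooth $\phi\ge0$ with $\cL\phi=0$ on $\cK\cap\mathcal{Q}_{2\Lambda}$ satisfies
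\begin{equation}\label{harn}
\phi\ge c\,\phi(P)\quad\text{on }\cK\cap\mathcal{Q}_1,\qquad c=c(n,\ga,c_0,C_0).
\end{equation}

First let $(x,s)\in B_2\times[-2,0)$ with $h(x,s)\ge\da$, where $\da>0$ will be fixed below. By the choice of $\Lambda$, $h$ is nondecreasing along the segment from $(x,s)$ to $P$. In particular $h(P)>0$. Within distance $c\da$ of this segment, $\cL$ is uniformly parabolic. Its coefficients are bounded there, because $(\ga-1)\Delta h=(h_s-|\na h|^2)/h$. The parabolic Harnack inequality gives $\phi(x,s)\ge c(\da)\phi(P)$.

Now let $(x_1,s_1)\in\cK\cap\mathcal{Q}_1$ with $h(x_1,s_1)<\da$. On $\cK\cap\{h\le\da,\ |x-x_1|\le1,\ s_1-1\le s\le s_1\}$ consider
\[
\underline\phi=h+\da\big(1-2|x-x_1|^2-2(s_1-s)\big).
\]
We have $L_2\underline\phi\le-|\na h|^2+C\da$, and we fix $\da$ so that this is negative. Moreover $\underline\phi\le2\da$, and $\underline\phi\le0$ where $|x-x_1|=1$ or $s=s_1-1$. On the other hand $L_2(e^{C(s+2)}\phi)\ge0$. The maximum principle yields $e^{C(s+2)}\phi\ge c\,\phi(P)\underline\phi$. Since $\underline\phi(x_1,s_1)\ge\da$, this proves \eqref{harn}.

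Let $\pl$ be one of $\pl_1,\dots,\pl_{n-1},\pl_s$, and suppose that $k_-\le\pl h/\pl_nh\le k_+$ on $\cK\cap\mathcal{Q}_{2\Lambda}$. Then $\pl h-k_-\pl_nh$ and $k_+\pl_nh-\pl h$ are nonnegative solutions of $\cL\phi=0$. One of them is at least $c_0(k_+-k_-)/2$ at $P$. By \eqref{harn}, the oscillation of $\pl h/\pl_nh$ on $\cK\cap\mathcal{Q}_1$ is at most $(1-c)(k_+-k_-)$. Iterating over scales, we find that each ratio $\pl h/\pl_nh$ has a limit at the origin. For $\pl=\pl_s$ the limit is positive.

{\em Step 4}. Along a sequence $r\to0$, the functions $h^r$ converge locally uniformly on $\mathbb{R}^n\times(-\iy,0]$ to a Lipschitz weak solution. By Step 3, the limit has the form $f(e\cdot x+\nu s)$, where $|e|=1$, $e\cdot e_n>0$ and $\nu>0$. By \eqref{loc}, $f$ is nondecreasing, $f(0)=0$, and $f>0$ on $(0,\iy)$. The weak form $\pl_sh^\al=\dv(h^\al\na h)$ gives $f^\al(f'-\nu)=0$. Hence $f(y)=\nu y_+$.

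The supports converge as well. Indeed, if $h^r(x,s)>0$, then $h^r(x+\da e_n,s)\ge c_0\da$. For any fixed $\da>0$ and small $r$, this is impossible at points of a bounded set where $e\cdot x+\nu s\le-\da$. So (K1) applies at $(x_0,S)$ on a small scale.

By compactness and interior regularity, the domains $\Oa_s$ are uniformly smooth for $s\le S$, and $h$ is smooth up to their boundaries, including at $s=S$. Thus $-\na h$ extends to a smooth compactly supported vector field on $\mathbb{R}^n\times[0,S]$. Its flow extends $\xi$ smoothly to $[0,S]$, and $\xi(\cdot,S)$ is an embedding. Step 1 continues the Darcy flow beyond $S$. The continuation is smooth across $S$, because the equation determines all time derivatives. This contradicts the maximality of $S$ and proves Theorem \ref{thm3}.

\end{document}
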